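# Genericity on analytic submanifolds in prime and composite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=SL_d(\mathbb R)\ltimes(\mathbb R^d)^k/SL_d(\mathbb Z)\ltimes(\mathbb Z^d)^k$ with $k\ge0$, and let $a_t$ be the diagonal flow with two eigenvalues, of multiplicities $r$ and $d-r$. H. Zhang asked whether equidistribution of the translates of a submanifold of the unstable horosphere forces almost all of its points to be Birkhoff generic. We show that it does not. If $d\ge6$ is composite and $2\le r\le d-2$, there is a line segment whose translates equidistribute and which contains no generic point. If instead $d$ is prime or $r\in\{1,d-1\}$, the answer is affirmative for every real analytic submanifold, however degenerate. This decides the analytic case for all $(r,d)\neq(2,4)$. We deduce an application to hitting time statistics.

## 1. Introduction

Let $X=G/\Gamma$ be a homogeneous space with invariant probability measure $\mu_X$, and let $a_t$ be an ergodic diagonalizable flow on $X$. A point $x$ is **Birkhoff generic** if
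$$\frac1T\int_0^T\delta_{a_tx}\,dt\longrightarrow\mu_X\qquad(T\to\infty)$$
in the weak* topology. The ergodic theorem gives this for $\mu_X$-almost every $x$, but it says nothing about singular measures.

Let $Y$ be a submanifold of the unstable horospherical subgroup $U^+$. Let $\nu$ be the normalized volume on a relatively compact open piece of $Y$, pushed to $X$ by $y\mapsto y\Gamma$. Under algebraic conditions on $Y$, the translates $a_t\nu$ converge to $\mu_X$ [S2, Y]. Zhang [Z, Question 1.2] raised the following problem.

**Question 1.1.** If $a_t\nu\to\mu_X$, is $\nu$-almost every point Birkhoff generic?

Earlier results pointed to an affirmative answer. Building on Chaika and Eskin [CE], Shi [Shi] treated expanding subgroups of $U^+$. Frączek, Shi and Ulcigrai [FSU] and Zhang [Z] treated submanifolds of spaces of affine lattices that are graphs over a full horosphere of $SL_d(\mathbb R)$. Khalil [Kh] obtained general results along subsequences of times. Solan and Wieser [SW] proved genericity on nondegenerate analytic curves of matrices. Recently Shah and Yang [SY] treated affine subspaces for the flow with $r=1$, apart from two Diophantine classes.

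In this paper we show that the answer is negative in general, and that for analytic submanifolds it depends on whether the dimension is prime.

### 1.1. Notations

Fix integers $1\le r<d$ and $k\ge0$. Put $G'=SL_d(\mathbb R)$ and $X'=G'/SL_d(\mathbb Z)$. Realize $G=G'\ltimes(\mathbb R^d)^k$ as the group of matrices $\left(\begin{smallmatrix}g&\xi\\0&1_k\end{smallmatrix}\right)$. Let $\Gamma$ be its group of integer points and $X=G/\Gamma$. Set
$$a_t=\operatorname{diag}\big(e^{(d-r)t/d}1_r,\ e^{-rt/d}1_{d-r}\big)\in G',\qquad u(\mathbf z)=\begin{pmatrix}1_r&\mathbf z\\0&1\end{pmatrix}.$$
Then $U^+=u(Mat_{r\times(d-r+k)}(\mathbb R))$. Up to a linear time change, this is the setting of [Z].

Through $G'$, the group $G$ acts on $\mathbb R^d$, on its exterior powers, and on $d\times d$ matrices by $g\cdot\beta=g\beta g^{-1}$. Let $\pi:\mathbb R^{d+k}\to\mathbb R^d$ be the coordinate projection. For $\mathbf m\in\mathbb Z^k\setminus\{0\}$ put $\mathcal V_{\mathbf m}=\mathbb Z^d\times\{\mathbf m\}$.

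For a rational subspace $W$, we write $\|gW\|$ for the covolume of the image under $g$ of its integer points. It equals $1$ for $W=0$. Successive minima are denoted by $\lambda_1\le\lambda_2\le\cdots$. The positive constants $c,C$ may change from line to line.

### 1.2. Main results

**Theorem 1.2.** *Let $(r,d)\ne(2,4)$ and $k\ge0$. Question 1.1 has an affirmative answer for all real analytic submanifolds of $U^+$ if and only if $d$ is prime or $r\in\{1,d-1\}$.*

We do not decide the case $(r,d)=(2,4)$. Both halves of Theorem 1.2 have stronger forms. In the negative half, the set of generic points on a line can be prescribed at will.

**Theorem 1.3.** *Let $d\ge6$ be composite and $2\le r\le d-2$. Put $u_s=1+sE_{1d}\in U^+$, where $E_{1d}$ is a matrix unit. For every measurable $F\subset\mathbb R$ there is $x\in X$ such that:*

1. *$\frac1{|J|}\int_J\delta_{a_tu_sx}\,ds\to\mu_X$ as $t\to\infty$, for every bounded interval $J$;*
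2. *the set of $s$ for which $u_sx$ is not Birkhoff generic equals $F$ up to a null set.*

*For $F=\mathbb R$ one can arrange that no point $u_sx$ is Birkhoff generic.*

For the positive half, let $\mathcal U$ be a connected open subset of a Euclidean space, and let $\varphi:\mathcal U\to Mat_{r\times(d-r+k)}(\mathbb R)$ be analytic. Let $A(s)$ consist of the first $d-r$ columns of $\varphi(s)$, and put $g_t(s)=a_tu(\varphi(s))$. For a closed ball $B\subset\mathcal U$ define
$$\mathcal N_0(\epsilon)=\{n\in\mathbb N:\ \sup_{s\in B}\|g_n(s)W\|\le\epsilon\text{ for some rational }0\ne W\subset\mathbb R^d\},$$
$$\mathcal N_{\mathbf m}(\epsilon)=\{n\in\mathbb N:\ \sup_{s\in B}\|\pi g_n(s)v\|\le\epsilon\text{ for some }v\in\mathcal V_{\mathbf m}\}\qquad(\mathbf m\neq0).$$
By analyticity, the following conditions do not depend on $B$.

**(C1)** For every $\mathbf m\in\mathbb Z^k$, including $0$, the upper density of $\mathcal N_{\mathbf m}(\epsilon)$ tends to $0$ with $\epsilon$.

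**(C2)** If $d$ is composite, no nonscalar rational matrix preserves all the subspaces $u(-A(s))(0\times\mathbb R^{d-r})$ of $\mathbb R^d$.

**Theorem 1.4.** *Suppose that $d$ is prime or $r\in\{1,d-1\}$, and that $A$ is not constant. The following are equivalent.*

(a) *Some probability measure $\kappa$ on $\mathcal U$ satisfies $\frac1T\int_0^T\!\int\delta_{g_t(s)\Gamma}\,d\kappa(s)\,dt\to\mu_X$.*

(b) *For Lebesgue a.e. $s\in\mathcal U$, the point $u(\varphi(s))\Gamma$ is Birkhoff generic.*

(c) *Conditions (C1) and (C2) hold.*

Taking $\kappa$ to be a Dirac mass, we see that either almost every point is generic or none is. Kleinbock [K2] proved dichotomies of this kind for Diophantine exponents and divergence. By Theorem 1.3, the dichotomy for genericity fails in general.

**Corollary 1.5.** *Let $d$ be prime. If a connected analytic submanifold of $Mat_{r\times(d-r)}(\mathbb R)$ of positive dimension contains one badly approximable matrix, then almost all of its points are Birkhoff generic in $X'$.*

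### 1.3. Ingredients of the proof

We replace the $n$-th point of a trajectory by a unipotent segment of length $e^{\sqrt n}$ through it. This scale also appears in [SW], where nondegeneracy is used to exclude vectors that stay bounded along such segments. On a degenerate submanifold these vectors can occur.

We show that if they occur often, a canonically chosen rational object persists for a long time. Quantitative nondivergence then transfers this object from one typical point to the whole submanifold, in the spirit of [K1, K2, BS]. We also use Ratner's theorem and the linearization method of Dani and Margulis [DM].

The line in Theorem 1.3 comes from a nested construction of Liouville type. At each stage one short interval of parameters stays close to a fixed null set for a very long time. Meanwhile the other parameters follow distant translates of a closed orbit, and these translates are nearly equidistributed. The difficulty is to keep equidistribution while entering and leaving each stage.

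### 1.4. Overview

Section 2 reduces Theorem 1.4 to statements proved in Sections 3–7. Section 8 proves Theorems 1.3 and 1.2. Section 9 treats hitting times.

## 2. Reductions and proof of Theorem 1.4

In Sections 2–7 we keep the hypotheses of Theorem 1.4. The implication (b)⇒(a) is clear. For a $d\times d$ matrix $\beta$ write
$$g_t(s)\cdot\beta=e^{-t}\beta_-+\beta_0(s)+e^t\beta_+(s).\tag{2.1}$$
The three terms are the lower left, block diagonal and upper right parts. The matrix $\beta$ preserves the subspaces in (C2) exactly when $\beta_+\equiv0$.

*Proof of (a)⇒(c).* Choose a compact $Q\subset\mathcal U$ with $\kappa(Q)\ge1/2$. On a finite-dimensional space of analytic functions we have $\sup_Q\ll\sup_B$. Let $n\in\mathcal N_{\mathbf m}(\epsilon)$, $t\in[n,n+1]$ and $s\in Q$.

If $\mathbf m=0$, the lattice $g_t(s)\mathbb Z^d$ has $\lambda_1\le C\epsilon^{1/d}$. If $\mathbf m\ne0$, the set $\pi g_t(s)\mathcal V_{\mathbf m}$ contains a vector of length at most $C\epsilon$. These conditions define closed subsets of $X$ whose measures tend to $0$ with $\epsilon$. Hence (a) implies (C1).

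Suppose that $\beta$ is rational and nonscalar, and that $\beta_+\equiv0$. Then $g_t(s)\cdot\beta\to\beta_0(s)$. By (a), the closed set of $g\Gamma$ for which $g\Gamma\cdot\beta$ meets $\beta_0(Q)$ has measure at least $1/2$. But this set is null, since almost no conjugate of a nonscalar matrix is block diagonal. This proves (C2). ∎

The argument for $\mathcal N_0$ needs only one bounded trajectory, and it works on any connected analytic manifold. Badly approximable matrices have bounded trajectories by Dani's correspondence. So Corollary 1.5 will follow from (c)⇒(b).

Assume (c) from now on. The differential of $A$ vanishes only on a null set. It therefore suffices to prove (b) on a small closed ball $B$ where the derivative $\partial A$ in some coordinate direction $\mathbf e$ does not vanish. For $s\in B$ put
$$E=E(s)=\begin{pmatrix}0&\partial A(s)\\0&0\end{pmatrix}\in\mathfrak{sl}_d,\qquad u_h=1+hE,\qquad M_n=e^{\sqrt n},$$
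$$\omega_n(s)=\frac1{M_n}\int_0^{M_n}\delta_{u_hg_n(s)\Gamma}\,dh,\qquad |v|_n=\sup_{0\le h\le M_n}\|u_hg_n(s)v\|.$$
Here $v$ is a rational subspace, or a vector in one of our representations.

If $d$ is composite, then $E$ has rank one. In all cases $\gcd(r,d)=1$. The weights of $a_t$ on $\wedge^i\mathbb R^d$ are congruent to $-ir/d$ modulo $1$, so
$$\text{for }0<i<d,\text{ all weights on }\wedge^i\mathbb R^d\text{ have absolute value at least }1/d.\tag{2.2}$$

We call the sets $\mathcal V_{\mathbf m}$ *test sets*. When $d$ is composite, we also count as test sets all
$$\mathcal V_P=\{\beta\in Mat_d(\mathbb Z):P(\beta)=0\},$$
where $P\in\mathbb Z[x]$ is irreducible of degree at least two. For a test set $\mathcal V$, let $\operatorname{Sing}(\mathcal V)$ be the set of $g\Gamma$ such that the number of $\{u_h\}$-fixed vectors in $g\mathcal V$ lies between $1$ and $d^d$.

**Proposition 2.1.** *For a.e. $s\in B$, the measures $\frac1N\sum_{n\le N}\big(\delta_{g_n(s)\Gamma}-\omega_n(s)\big)$ tend to $0$ in the weak\* topology.*

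**Proposition 2.2.** *A probability measure on $X$ that is invariant under $a_1$ and $\{u_h\}$, and vanishes on every $\operatorname{Sing}(\mathcal V)$, equals $\mu_X$.*

**Lemma 2.3.** *Let $\vartheta$ be a probability measure with $\vartheta(\operatorname{Sing}(\mathcal V))>0$. There are an open set $\Omega$, a number $\delta<\vartheta(\Omega)$ and $R>0$ with the following property. If $g\in G$ and $M>0$ satisfy $\sup_{0\le h\le M}\|u_hgv\|>R$ for all $v\in\mathcal V$, then*
$$|\{h\in[0,M]:u_hg\Gamma\in\Omega\}|\le\delta M.$$

Call $n$ *deep* for $s$ if $\lambda_1(g_n(s)\mathbb Z^d)<e^{-n^{1/8}}$. Call $n$ *good* if it is not deep and $|W|_n>e^{n^{1/4}}$ for every proper nonzero rational subspace $W\subset\mathbb R^d$.

**Proposition 2.4.** *For a.e. $s\in B$, the good times have density one.*

**Proposition 2.5.** *For a.e. $s\in B$, every test set $\mathcal V$ and every $R$, the set $\{n:\ |v|_n\le R\text{ for some }v\in\mathcal V\}$ has density zero.*

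*Proof of (c)⇒(b).* Fix $s$ satisfying these propositions. Let $\vartheta$ be a limit point of $\frac1N\sum_{n\le N}\delta_{g_n(s)\Gamma}$. It is $a_1$-invariant. By Proposition 2.1 it is also a limit point of $\frac1N\sum_{n\le N}\omega_n(s)$, so it is $\{u_h\}$-invariant.

At a good time, Theorem 5.1 below applies to $h\mapsto u_hg_n(s)$ with $\rho=1$. It gives $\omega_n(s)\{\lambda_1<\epsilon\}\ll\epsilon^c$. By Proposition 2.4 and Mahler's criterion, $\vartheta$ is a probability measure.

Suppose that $\vartheta(\operatorname{Sing}(\mathcal V))>0$, and take $\Omega,\delta,R$ from Lemma 2.3. By Proposition 2.5, $\omega_n(s)(\Omega)\le\delta$ for a set of $n$ of density one. Hence $\vartheta(\Omega)\le\delta$, a contradiction.

Thus $\vartheta=\mu_X$ by Proposition 2.2. Testing against the functions $\int_0^1f\circ a_\tau\,d\tau$ gives genericity in continuous time. ∎

## 3. Orbit closure

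For $x=g\Gamma$, let $\mathbf H$ be the smallest $\mathbb Q$-subgroup of $G$ containing $\{g^{-1}u_hg\}$. By Ratner's theorem [R] and [S1, Proposition 3.2], the orbit $u_hx$ equidistributes in $g\mathbf H(\mathbb R)^\circ\Gamma/\Gamma$. Call $x$ *regular* if $\mathbf H(\mathbb R)=G$. A $\{u_h\}$-invariant probability measure carried by regular points is therefore $\mu_X$.

Proposition 2.2 follows from the next two lemmas. The first is a variant of [Z, Section 3].

**Lemma 3.1.** *If $x$ is not regular but its projection to $X'$ is, then $x\in\operatorname{Sing}(\mathcal V_{\mathbf m})$ for some $\mathbf m$.*

*Proof.* The group $\mathbf H$ maps onto $SL_d$. Its intersection with $(\mathbb R^d)^k$ is a proper rational $SL_d$-submodule, so it is annihilated on the right by some integer vector $\mathbf m\ne0$. A rational Levi subgroup of $\mathbf H$ is conjugate to $SL_d$ by a rational translation $\zeta$. Hence $\mathbf H$ fixes $(\zeta\mathbf m,\mathbf m)$, which is integral after replacing $\mathbf m$ by a multiple.

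Two $\{u_h\}$-fixed vectors in $g\mathcal V_{\mathbf m}$ would differ by a fixed lattice vector. Regularity in $X'$ excludes this. ∎

For $r=1$, classifications of the following kind are due to Shi and Weiss [ShW] and to Einsiedler and Shi [ES]. The use of coprime multiplicities at the end of the proof goes back to Serre [Se].

**Lemma 3.2.** *For any $a_1$-invariant probability measure on $X'$, almost every nonregular point lies in some $\operatorname{Sing}(\mathcal V_P)$. If $d$ is prime, almost every point is regular.*

*Proof.* The group $\mathbf H$ does not change when $g$ is replaced by $a_tg$. Let $\mathfrak h$ be its Lie algebra. Let $\ell$ be the least dimension of a nonzero $\mathbf H$-submodule of $\mathbb Q^d$, and let $S$ be the sum of all submodules of dimension $\ell$.

The covolumes $\|gS\|$ and $\|g\cdot\mathfrak h\|$ are Borel functions on $X'$. By Poincaré recurrence in both time directions, almost surely $a_t$ fixes the exterior vectors representing $gS$ and $g\cdot\mathfrak h$. So $g^{-1}a_tg$ normalizes $\mathfrak h$, and $S=\mathbb Q^d$ by (2.2).

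Thus $\mathbb Q^d$ is a direct sum of irreducible modules of dimension $\ell$. We have $\ell>1$, since $E$ is not diagonalizable. If $d$ is prime, this gives $\ell=d$. If $E$ has rank one and there are several summands, then $g^{-1}Eg$ vanishes on one of them. By minimality $\mathbf H$ acts trivially on that summand, contrary to $\ell>1$. So $\mathbb Q^d$ is irreducible in both cases.

Its commutant $\mathcal D$ is a division algebra. By minimality of $\mathbf H$, it consists of all rational matrices commuting with $g^{-1}Eg$. If $d$ is prime, a nonscalar element of $\mathcal D$ would have $d$ distinct eigenvalues and could not commute with a nonzero nilpotent. So $\mathcal D=\mathbb Q$ in that case. If $E$ has rank one, the action on the image of $g^{-1}Eg$ embeds $\mathcal D$ in $\mathbb R$. Then $\mathcal D$ is a field, and $\mathcal D\ne\mathbb Q$ implies $x\in\operatorname{Sing}(\mathcal V_P)$ for some $P$.

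It remains to treat $\mathcal D=\mathbb Q$. Then $\mathbb C^d$ is irreducible and $\mathbf H$ is semisimple. Write $g^{-1}a_tg=\exp(tD)$. Derivations of $\mathfrak h$ are inner, so Schur's lemma gives $D\in\mathfrak h$.

The module $\mathbb C^d$ is a tensor product over the simple factors of $\mathfrak h_{\mathbb C}$. Since $D$ has only two eigenvalues, it lies in one factor. The dimensions of the other tensor factors divide both $r$ and $d-r$, so $\mathfrak h_{\mathbb C}$ is simple.

Finally, $\exp(2\pi iD)=e^{-2\pi ir/d}$ is a central element of $\mathbf H$ of order $d$. In type $A_j$ this gives $d\mid j+1\le d$, so $\mathbf H=SL_d$. In the other types the centre has order at most $4$, so $d\le4$. The only candidate is then $Sp_4$, whose centre has order $2$. ∎

*Proof of Lemma 2.3.* We follow [DM]. Put $q=d^d$. Choose $R_0$ and a compact $K\subset\operatorname{Sing}(\mathcal V)$ of positive measure such that, for $g\Gamma\in K$, some fixed vector in $g\mathcal V$ has norm less than $R_0$. Put $\delta=\vartheta(K)/2$ and let $R>R_0$.

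Let $V^u$ be the space of fixed vectors. For $\theta>0$ define a norm by
$$\|v\|_\theta^2=\|v\|^2+\theta^{-2}\operatorname{dist}(v,V^u)^2.$$
Since $\mathcal V$ is discrete and $K$ is compact, there are a small $\theta$ and an open $\Omega\supset K$ with the following property. For $g\Gamma\in\Omega$, at most $q$ vectors of $g\mathcal V$ have $\|\cdot\|_\theta\le R$, and at least one has $\|\cdot\|_\theta<R_0$.

For each $h\in[0,M]$ with $u_hg\Gamma\in\Omega$, choose $v$ with $\|u_hgv\|_\theta<R_0$. Let $J$ be the component containing $h$ of $\{h'\in[0,M]:\|u_{h'}gv\|_\theta\le R\}$. Finitely many pairs $(v,J)$ arise. Each interval has a marked point $h$ that lies in at most $q$ of the intervals. Considering the nearest marked point on either side, we see that every point lies in at most $2q$ of them.

By hypothesis $J\ne[0,M]$, so the value $R$ is attained on $J$. The Remez inequality for polynomials shows that the part of $J$ where the norm is below $R_0$ has measure $\ll(R_0/R)^{1/2}|J|$. Sum over the pairs and take $R$ large. ∎

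The proofs of Lemmas 2.3 and 3.1 place no restriction on $(r,d)$.

## 4. Unipotent invariance

*Proof of Proposition 2.1.* We use a correlation estimate, as in [CE, Z]. By Taylor's formula, for large $n$ and $0\le h\le M_n$,
$$g_n(s+he^{-n}\mathbf e)=\big(1+O(e^{-n/2d})\big)\,u_hg_n(s).\tag{4.1}$$
Let $f\in C_c^\infty(X)$, and put
$$f_n(s)=f(g_n(s)\Gamma),\qquad \psi_n(s)=f_n(s)-\frac1{M_n}\int_0^{M_n}f_n(s+he^{-n}\mathbf e)\,dh.$$
We discard finitely many $n$, so that these functions are defined near $B$. By (4.1) and separability, it suffices to show that $\frac1N\sum_{n\le N}\psi_n\to0$ almost everywhere.

The function $\psi_m$ is bounded and has Lipschitz constant $O(e^m)$. For $m\le n$, a change of variables gives
$$\Big|\int_B\psi_m\psi_n\Big|\ll\sup_{0\le h\le M_n}\big\|1_B\psi_m-(1_B\psi_m)(\cdot-he^{-n}\mathbf e)\big\|_{L^1}\ll\min(1,e^{m-n+\sqrt n}).$$
Hence $\int_B|\frac1N\sum_{n\le N}\psi_n|^2\ll N^{-1/2}$. This is summable along the cubes, which gives convergence almost everywhere along them. Boundedness of $\psi_n$ extends it to all $N$. ∎

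The same proof applies to the lines $s\mapsto u_sx$ of Theorem 1.3, for any $x$ and any $(r,d)$.

## 5. Successive minima along the submanifold

A function $f$ is $(C,\alpha)$-*good* on a ball if, for every smaller ball $B'$ in it and every $\epsilon>0$,
$$|\{s\in B':|f(s)|<\epsilon\sup_{B'}|f|\}|\le C\epsilon^\alpha|B'|.$$
Polynomials of bounded degree are uniformly good. Near any point, so are the elements of a finite-dimensional space of analytic functions ([KM1, Proposition 3.4], [K2, Proposition 2.1]).

Shrink $B$ so that this holds, on a large fixed dilate of $B$, for polynomials of degree at most $D_0$ in the entries of $\varphi$ and $\partial A$. Here $D_0$ is a large constant depending only on $d$.

**Theorem 5.1** ([K1, Theorem 2.2]). *Let $B$ be any ball, $\rho>0$, and $\Phi$ a continuous map from $3^DB$ to injective matrices with $D$ columns. Suppose that, for every rational $W\neq0$, the function $\|\Phi(\cdot)W\|$ is $(C,\alpha)$-good on $3^DB$ and $\sup_B\|\Phi W\|\ge\rho^{\dim W}$. Then*
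$$|\{s\in B:\lambda_1(\Phi(s)\mathbb Z^D)<\epsilon\rho\}|\ll\epsilon^\alpha|B|.$$

The form in [K1] has square matrices and $\rho\le1$. One reduces to it by replacing $\Phi$ with $\rho^{-1}(\Phi^T\Phi)^{1/2}$.

**Lemma 5.2.** *Let $\Phi_n(s)$ be injective matrices with $D\le d^2$ columns, whose entries are polynomials of degree at most $4$ in the entries of $\varphi(s)$ and $\partial A(s)$. There are $C>0$ and rational subspaces $W_{n,j}$ of dimension $j$, independent of $s$, such that the following holds for a.e. $s\in B$ and all large $n$. Write $\lambda_i=\lambda_i(\Phi_n(s)\mathbb Z^D)$.*

1. *Some rational $W\neq0$ satisfies $\sup_B\|\Phi_nW\|\le(n^C\lambda_1)^{\dim W}$.*
2. *If $j<D$ and $\lambda_{j+1}\ge n^C\lambda_j$, then vectors attaining the first $j$ minima span $W_{n,j}$, and $\sup_B\|\Phi_nW_{n,j}\|\le n^C\lambda_1\cdots\lambda_j$.*

*Proof.* Let $W_n\ne0$ minimize $(\sup_B\|\Phi_nW\|)^{1/\dim W}$, and let $\rho_n$ be the minimum. By Theorem 5.1 and the Borel–Cantelli lemma, $\rho_n\le n^{2/\alpha}\lambda_1$ for a.e. $s$ and all large $n$. This proves (1).

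By Minkowski's second theorem at the point $s$, the space $W_n$ is spanned by integer vectors $v$ with $\|\Phi_n(s)v\|\ll n^{2D/\alpha}\lambda_1$. If $\lambda_2\ge n^C\lambda_1$ with $C$ large, then $W_n$ must be the line through a shortest vector. This proves (2) for $j=1$.

For general $j$, apply this argument to $\wedge^j\Phi_n$. Its first two minima are comparable to $\lambda_1\cdots\lambda_j$ and $\lambda_1\cdots\lambda_{j-1}\lambda_{j+1}$. ∎

## 6. Proof of Proposition 2.4

Apply Lemma 5.2(1) to $g_n$ acting on $\mathbb R^d$. For a.e. $s$ and every $\epsilon>0$, all large deep times belong to $\mathcal N_0(\epsilon)$. By (C1), deep times have density zero. Fix such an $s$.

We need three estimates. First, $u_hg_{n+1}=a_1u_{h/e}g_n$, and a polynomial of bounded degree has comparable suprema on $[0,M_n]$ and $[0,M_{n+1}/e]$. Hence
$$|v|_{n'}\le e^{O(|n-n'|)}|v|_n.\tag{6.1}$$
Second, covolumes satisfy $\|g(W\cap W')\|\,\|g(W+W')\|\le\|gW\|\,\|gW'\|$. For polynomials of bounded degree, the supremum of a product is comparable to the product of the suprema. Hence
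$$|W\cap W'|_n\,|W+W'|_n\ll|W|_n\,|W'|_n.\tag{6.2}$$
Third, suppose that $E$ has rank one. For any matrix $\beta$, put $\tilde\beta=g_n(s)\cdot\beta$. There is a scalar $\chi$ such that
$$|\chi|\le|\beta|_n,\qquad\|E\tilde\beta-\chi E\|\ll|\beta|_n/M_n.\tag{6.3}$$
Indeed, $[E,\tilde\beta]$ is the coefficient of $h$ in $u_h\cdot\tilde\beta$, so it has norm $\ll|\beta|_n/M_n$. Multiply it on the left by $bb^T$, where the unit vector $b$ spans the image of $E$, and take $\chi=b^T\tilde\beta b$.

Let $N$ be large. Fix $\frac14<\theta_0<\dots<\theta_{d^2}<\frac12$ and put $\rho_j=N^{\theta_j}$. Call $n\in[N,2N]$ *exceptional* if it is neither deep nor good. We must show that there are $o(N)$ exceptional times.

**Step 1: a canonical subspace.** Let $n$ be exceptional. Let $\ell_j<d$ be the least dimension of a rational $W\ne0$ with $|W|_n\le e^{\rho_j}$. Let $S_j$ be the sum of all such $W$ of dimension $\ell_j$.

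The sequence $\ell_j$ is nonincreasing, and $S_j$ is nondecreasing while $\ell_j$ is constant. So for some $j<d^2$,
$$(\ell_j,S_j)=(\ell_{j+1},S_{j+1})=:(\ell,S).$$
Call the least such $j$ the *type* of $n$.

Build $S$ by adding $\ell$-dimensional subspaces with $|W|_n\le e^{\rho_j}$ one at a time, each not contained in the preceding sum. Since $n$ is not deep, every rational subspace has $|\cdot|_n\ge e^{-\rho_0}$. By (6.2), the sum and the intersection at each step both have $|\cdot|_n\le e^{O(\rho_j)}\le e^{\rho_{j+1}}$. The intersection has dimension less than $\ell$, so it is zero. Thus $S$ is a direct sum of $\ell$-dimensional subspaces, and $|S|_n\le e^{O(\rho_j)}$.

**Step 2: $S$ is proper.** Suppose that $S=\mathbb R^d$. We first show that $\ell=1$. For prime $d$ this follows from $\ell\mid d$.

Otherwise $E$ has rank one. Write $\mathbb R^d=W\oplus W'$, where $W'$ is the last summand. The projection $\beta$ onto $W$ along $W'$ satisfies $|\beta|_n\ll|W|_n|W'|_n$. Apply (6.3) on $g_n(s)W'$ if $|\chi|\ge1/2$, and on $g_n(s)W$ otherwise. It shows that $E$ has norm at most $e^{O(\rho_j)}/M_n$ on that subspace. A shortest lattice vector $g_n(s)v$ there has $|v|_n\le e^{O(\rho_j)}$, so again $\ell=1$.

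We now have $d$ independent vectors in $g_n(s)\mathbb Z^d$ of length at most $e^{\rho_j}$, whose images under $E$ have length at most $2e^{\rho_j}/M_n$. By Cramer's rule, $\|E\|\le e^{O(\rho_j)}/M_n$. This is false for large $N$.

**Step 3: counting.** Divide $[N,2N]$ into intervals of length about $\sqrt{\rho_j\rho_{j+1}}$. Let $n\le n'$ be the first and last exceptional times of type $j$ in one interval.

By (6.1), a subspace of size at most $e^{\rho_j}$ at either time has size at most $e^{\rho_{j+1}}$ at the other. So the two times have the same $\ell$, and then the same $S$. By (2.2) and Step 2,
$$\|g_t(s)S\|\le\exp\big(O(\rho_j)-\min(t-n,n'-t)/d\big)\qquad(n\le t\le n').$$
By Minkowski's theorem, all but $O(\rho_j)$ integers in $[n,n']$ are deep. The number of exceptional times of type $j$ in $[N,2N]$ is therefore $O\big(N\sqrt{\rho_j/\rho_{j+1}}\big)=o(N)$. ∎

## 7. Proof of Proposition 2.5

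It suffices to treat one test set and one value of $R$, and to count only good times.

### 7.1. The sets $\mathcal V_{\mathbf m}$

Divide $[N,2N]$ into intervals of length about $N^{1/6}$. In one interval, consider the good times $n$ for which $|v|_n\le R$ for some $v\in\mathcal V_{\mathbf m}$. By (6.1), two such vectors differ by an element of $\mathbb Z^d$ of size $e^{O(N^{1/6})}$ at a good time. So they are all equal to one vector $v=(\mathbf p,\mathbf m)$.

Put $\delta_n=e^{-n^{1/7}}$. As in Step 3 above, all but $O(N^{1/7})$ of these times satisfy $\|\pi g_n(s)v\|\le\delta_n$. The discarded times have density zero.

For the remaining times, consider
$$\Phi_n(s)(\mathbf p',q)=\big(\pi g_n(s)(\mathbf p',q\mathbf m),\ \delta_nq\big),\qquad(\mathbf p',q)\in\mathbb Z^{d+1}.$$
The image of $(\mathbf p,1)$ has length at most $2\delta_n$. If $(\mathbf p',q)$ is independent of $(\mathbf p,1)$, then
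$$2\|\Phi_n(s)(\mathbf p',q)\|\ge\|g_n(s)(\mathbf p'-q\mathbf p)\|\ge e^{-n^{1/8}}.$$
So Lemma 5.2(2) applies with $j=1$, and gives $\sup_B\|\pi g_nv\|\le2n^C\delta_n\to0$. For every $\epsilon$, all large remaining times thus lie in $\mathcal N_{\mathbf m}(\epsilon)$. By (C1) they have density zero.

### 7.2. The sets $\mathcal V_P$

Here $r\in\{1,d-1\}$, and $E$ has rank one.

**Lemma 7.1.** *At a large good time $n$, the integer matrices $\beta$ with $|\beta|_n\le e^{n^{1/5}}$ commute with one another.*

*Proof.* Let $\gamma$ be the commutator of two of them. By (6.3), $\|E\tilde\gamma\|\ll e^{2n^{1/5}}/M_n$. Since $n$ is not deep, there are $d$ independent vectors $\mathbf p\in\mathbb Z^d$ with $\|g_n(s)\mathbf p\|\ll e^{dn^{1/8}}$. For each of them,
$$|\gamma\mathbf p|_n\ll e^{2n^{1/5}+dn^{1/8}}=o(e^{n^{1/4}}).$$
As $n$ is good, $\gamma\mathbf p=0$. Hence $\gamma=0$. ∎

A commuting subset of $\mathcal V_P$ is simultaneously diagonalizable, so it has at most $d^d$ elements.

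**Step 1: from one point to the ball.** Put $\Phi_n(s)\beta=(u_hg_n(s)\cdot\beta)_{h\in\{0,M_n/2,M_n\}}$. Then $\|\Phi_n(s)\beta\|\asymp|\beta|_n$. Take $C$ and $W_{n,j}$ from Lemma 5.2.

Let $\mathcal C_n$ be the union of the sets $\mathcal V_P\cap W_{n,j}$ over those $j$ for which $W_{n,j}$ consists of commuting matrices. This set has bounded cardinality and does not depend on $s$.

Let $n$ be a large good time, and let $\beta\in\mathcal V_P$ satisfy $|\beta|_n\le R$. One of the intervals $(n^{1+iC},n^{1+(i+1)C}]$, $0\le i\le d^2$, contains no successive minimum of $\Phi_n(s)$. The vectors attaining the minima below it span a space containing $\beta$. By Lemma 7.1 this space is commutative, hence proper. By Lemma 5.2(2) it is one of the $W_{n,j}$. Therefore $\beta\in\mathcal C_n$.

Apply the $(C,\alpha)$-good property and Borel–Cantelli to the boundedly many functions $\|g_n\cdot\beta\|$ with $\beta\in\mathcal C_n$. For a.e. $s$ and all large $n$, our matrix $\beta$ then satisfies $\sup_B\|g_n\cdot\beta\|\le n^C$, with a larger $C$. By (2.1),
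$$\sup_B\|\beta_0\|\le n^C,\qquad\sup_B\|\beta_+\|\le n^Ce^{-n},\qquad\|\beta_0(s)\|\le R.\tag{7.1}$$

**Step 2: such matrices are sparse.** We have $\partial\beta_0=[E,\beta_-]$. Since $r\in\{1,d-1\}$, one diagonal block of this commutator is an outer product of two vectors, and it vanishes only if $\beta_-=0$. By equivalence of norms,
$$\|\beta\|\asymp\sup_B\|\beta_0\|+\sup_B\|\beta_+\|.\tag{7.2}$$
So for a fixed $c>0$ and large $n$, the matrices satisfying (7.1) belong to
$$\mathcal B=\{\beta\in\mathcal V_P:\ \sup_B\|\beta_+\|\le\exp(-\|\beta\|^c)\}.$$

Fix an interior point $s_*$ of $B$ satisfying Proposition 2.4. For large $i$ it has a good time $n\in[2^{ci-1},2^{ci}]$. By (2.1) and (4.1), every $\beta\in\mathcal B$ with $2^i\le\|\beta\|<2^{i+1}$ satisfies $|\beta|_n\ll2^i$ at $s_*$. By Lemma 7.1 there are at most $d^d$ such matrices.

By (7.2) and the $(C,\alpha)$-good property, it follows that
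$$\sum_{\beta\in\mathcal B}|\{s\in B:\|\beta_0(s)\|\le R\}|\ll\sum_{\beta\in\mathcal B}\|\beta\|^{-\alpha}<\infty.$$
Thus, for a.e. $s$, only finitely many $\beta\in\mathcal B$ have $\|\beta_0(s)\|\le R$. If (7.1) held for infinitely many $n$, one of these matrices would have $\beta_+\equiv0$. This contradicts (C2). Proposition 2.5 is proved, and with it Theorem 1.4. ∎

## 8. Proof of Theorems 1.3 and 1.2

Let $d\ge6$ be composite, $2\le r\le d-2$, and $u_s=1+sE_{1d}$. Until the end of §8.3 we take $k=0$. We write $\mu=\mu_{X'}$.

### 8.1. A closed orbit and its translates

Let $p$ be the least prime factor of $d$, so that $d/p\ge3$. Split the standard basis into $p$ sets of equal size. Let them span $V_1,\dots,V_p$, with
$$e_1,e_{d-1},e_d\in V_1,\qquad e_2\in V_2.$$
Let $\Pi$ be the coordinate projection onto $V_2$.

Take a totally real field of degree $p$, with ring of integers $\mathcal O$. Embed $\mathcal O^{d/p}$ in $\bigoplus V_i$ by the $p$ real places, and rescale to obtain $y_0\in X'$. The orbit of $y_0$ under $L=\prod SL(V_i)$ is closed and carries an invariant probability measure $\mu_L$. Its stabilizer is an irreducible lattice in $L$, so $\{u_s\}$ is ergodic for $\mu_L$.

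Let $Z\subset G'$ consist of the elements acting by a positive scalar on each $V_i$. By Dirichlet's unit theorem, $Zy_0=Z_0y_0$ for a compact $Z_0\subset Z$. Thus $ZLy_0$ is closed and invariant under $a_t$ and $u_s$. Also $a_tu_s\mu_L=z\mu_L$ for some $z\in Z_0$.

**Lemma 8.1.** *We have $g\mu_L\to\mu$ as $\|g\Pi g^{-1}\|\to\infty$.*

*Proof.* Use the rational structure defined by $y_0$. Decompose
$$\mathfrak{sl}_d=\mathfrak l\oplus\mathfrak z\oplus\bigoplus_{i\ne j}\operatorname{Hom}(V_i,V_j).$$
Since $\dim V_i\ge3$, each $\operatorname{Hom}(V_i,V_j)$ is an irreducible $L$-module occurring with multiplicity one. A rational subalgebra containing $\mathfrak l$ therefore either lies in $\mathfrak l\oplus\mathfrak z$ or contains some $\operatorname{Hom}(V_i,V_j)$.

The Galois group permutes the $p$ blocks transitively, so it contains a $p$-cycle sending $i$ to $j$. The images of $\operatorname{Hom}(V_i,V_j)$ under its powers generate $\mathfrak{sl}_d$. Hence every proper rational subalgebra containing $\mathfrak l$ has derived algebra $\mathfrak l$.

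By [EMS], the translates of the periodic measure of a semisimple $\mathbb Q$-subgroup form a tight family when the orbit of its centralizer is compact. This applies to $L$. Let $\vartheta$ be a limit of $g_i\mu_L$, where $\|g_i\Pi g_i^{-1}\|\to\infty$.

By [MS, Theorem 1.1], $\vartheta$ is the invariant measure on a closed orbit $Hy$ of a connected group, and it is ergodic for a subgroup generated by unipotents. Moreover, $g_iLy_0\subset\epsilon_iHy$ for large $i$, with $\epsilon_i\to1$. The conjugate of $H$ by $g_i^{-1}\epsilon_i$ contains $L$, and its Lie algebra is rational by [S1, Proposition 3.2].

If $H\ne G'$, we conclude that $\operatorname{Ad}(\epsilon_i^{-1}g_i)\mathfrak l=[\mathfrak h,\mathfrak h]$ for all large $i$. Then $\epsilon_i^{-1}g_i\cdot\Pi$ is one of the $p$ projections onto the irreducible summands of $\mathbb R^d$ for this fixed algebra. This contradicts $\|g_i\Pi g_i^{-1}\|\to\infty$. ∎

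We also need three standard estimates. First, Theorem 5.1 applied to a $\mu_L$-equidistributed unipotent orbit gives
$$\mu_L\{\lambda_1<\epsilon\}\ll\epsilon^c.\tag{8.1}$$

Second, let $H_0\cong SL_2(\mathbb R)$ act on $\langle e_1,e_d\rangle$. It lies in the copy of $SL_3(\mathbb R)$ acting on $\langle e_1,e_{d-1},e_d\rangle$. A unitary representation of this $SL_3(\mathbb R)$ without fixed vectors is tempered on $H_0$ [HT, Chapter V, §3.3]. Put $\mathcal A_Mf=\frac1M\int_0^Mf\circ u_h\,dh$. For $\vartheta=\mu$ or $\vartheta=z\mu_L$ with $z\in Z_0$, decay of matrix coefficients gives
$$\|\mathcal A_Mf-\vartheta(f)\|_{L^2(\vartheta)}\ll M^{-c}\|f\|_{H_0}.\tag{8.2}$$
Here $\|f\|_{H_0}$ is the sup norm of $f$ and of its first derivatives along $H_0$ only.

Third, fix a smooth compactly supported probability measure $\psi$ on $U^+$. For some $l\ge1$, all smooth $f$, all $y\in X'$ and all $t\ge0$,
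$$\Big|\int f(a_twy)\,d\psi(w)-\mu(f)\Big|\ll\lambda_1(y)^{-C}e^{-ct}\|f\|_{C^l}.\tag{8.3}$$
This follows, by a partition of unity, from [KM2, Theorem 2.3 and its proof, and Proposition 3.5].

### 8.2. One stage of the construction

Choose $f_i\in C_c^\infty(X')$ with $\|f_i\|_{C^l}\le1$, spanning a dense subspace of $C_0(X')$. Metrize weak* convergence by
$$\Delta(\vartheta,\vartheta')=\sum_i2^{-i}|\vartheta(f_i)-\vartheta'(f_i)|.$$
Let $\omega_n(s,x)=\frac1{M_n}\int_0^{M_n}\delta_{u_ha_nu_sx}\,dh$.

For $\xi\in V_1$ put $v(\xi)=1+\xi e_2^T$. The set
$$\Sigma=\{v(\sigma e_1):|\sigma|\le1\}\,ZLy_0$$
is closed and null. Fix a nonempty open set $O$ whose closure is compact and disjoint from $\Sigma$.

**Proposition 8.2.** *For every $\epsilon>0$ there is $R(\epsilon)\ge1$ with the following property. Let $I=[s_0-\eta,s_0+\eta]$, let $I^*$ be its concentric $R(\epsilon)$-fold dilate, and let $J$ be a bounded interval. There are absolutely continuous probability measures $\kappa_N$, $N\ge2$, converging to $\mu$, such that:*

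1. *for large $N$, $\kappa_N$-almost every $x$ satisfies $a_tu_sx\notin\overline O$ for all $s\in I$ and $\sqrt N\le t\le N/2$;*
2. *for all $n$ and all $s\in J\setminus I^*$, with constants independent of $N,n,s$,*
$$\kappa_N\{x:\Delta(\omega_n(s,x),\mu)\ge\epsilon\}\le Ce^{-cn^{1/4}}.$$

*Proof.* Take three independent random elements: $y$ with law $\mu_L$, $w$ with law $\psi$, and $b$ uniform in the ball of radius $e^{-10N}$ about the identity of $G'$. Let $\kappa_N$ be the law of
$$x=(a_{-N}wa_N)\,b\,v(\xi)\,y,\qquad\xi=\eta^{-1}(e_d-s_0e_1)+Ne_{d-1}.$$
The factor $b$ makes $\kappa_N$ absolutely continuous. Since $v(\xi)\cdot\Pi=\Pi+\xi e_2^T$, Lemma 8.1 gives $\kappa_N\to\mu$.

The matrix unit $E_{12}$ has weight $0$, while $E_{d2}$ and $E_{d-1,2}$ have weight $-1$. This is where we use $2\le r\le d-2$. For bounded $s$ and $t\ge0$ we obtain
$$a_tu_sx=w_t\,b_{s,t}\,v(\xi_{s,t})\,a_tu_sy,\tag{8.4}$$
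where
$$w_t=a_{t-N}wa_{N-t},\qquad b_{s,t}=1+O(e^{t-10N}),\qquad \xi_{s,t}=\frac{s-s_0}{\eta}e_1+e^{-t}(\eta^{-1}e_d+Ne_{d-1}).$$
For $s\in I$ and $\sqrt N\le t\le N/2$, this point lies in $(1+o(1))\Sigma$ as $N\to\infty$. This proves (1).

For (2), put $\sigma=(s-s_0)/\eta$ and distinguish two cases.

**Case 1: $n\le N+n^{1/3}$.** Then $n\le2N$ and $\|w_n^{\pm1}\|\ll e^{n^{1/3}}$. Apply (8.4) at the parameter $s+he^{-n}$. For $0\le h\le M_n$ it gives
$$u_ha_nu_sx=\big(1+O(e^{-n/2})\big)\,g\,u_hy',\qquad g=w_n\,v(\sigma e_1)\,v(Ne^{-n}e_{d-1}).$$
Here $y'=a_nu_sy$ has law $z\mu_L$ with $z\in Z_0$, and it is independent of $g$.

The last factor of $g$ can be arbitrarily large, but it commutes with $H_0$. Therefore $\|f_i\circ g\|_{H_0}\ll e^{2n^{1/3}}$, uniformly in $N$. By (8.2),
$$\mathbb E\,\Delta(\omega_n(s,x),gz\mu_L)\ll e^{-c\sqrt n}.$$

Next, $gz\cdot\Pi=w_n\cdot(\Pi+\sigma E_{12}+Ne^{-n}E_{d-1,2})$. If $n\le N$, then $w_n$ is bounded, so this matrix has norm $\gg|\sigma|$. If $n>N$, the last term contributes $O(1)$, and the $(1,2)$ entry of $w_n\cdot(\Pi+\sigma E_{12})$ is $\sigma$. In both cases $\|gz\cdot\Pi\|\ge c|\sigma|-C$, with constants depending only on $\psi$.

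By Lemma 8.1 we can choose $R(\epsilon)$, independently of $I$ and $J$, so that $\Delta(gz\mu_L,\mu)<\epsilon/2$ whenever $|\sigma|\ge R(\epsilon)$. Markov's inequality now gives (2).

**Case 2: $n>N+n^{1/3}$.** Put $M=e^{n^{1/4}}$ and $\Psi_i=|\mathcal A_Mf_i-\mu(f_i)|^2$. Then $\|\Psi_i\|_{C^l}\ll M^C$, and $\mu(\Psi_i)\ll M^{-c}$ by (8.2).

For $s'$ within distance $1$ of $J$,
$$a_nu_{s'}x=a_{n-N}\,w\,y'',\qquad y''=b_{s',N}\,v(\xi_{s',N})\,a_Nu_{s'}y.$$
The point $y''$ is independent of $w$, and its first two factors are bounded uniformly in $N$. By (8.1), $\lambda_1(y'')\ge1/M$ outside an event of probability $O(M^{-c})$. Averaging over $w$ with (8.3) gives
$$\mathbb E\,\Psi_i(a_nu_{s'}x)\ll M^{-c}+M^Ce^{-cn^{1/3}}\ll M^{-c}.$$
The measure $\omega_n=\omega_n(s,x)$ is an average of Dirac masses at such points, and
$$|\omega_n(f_i)-\mu(f_i)|\le\omega_n(\Psi_i)^{1/2}+O(M/M_n).$$
Hence $\mathbb E\,\Delta(\omega_n,\mu)\ll M^{-c}$, and (2) follows. ∎

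### 8.3. The nested construction

We first choose intervals. For each $i$, take a nonempty finite union $F_i$ of compact intervals with $|F_i\triangle(F\cap[-i,i])|<2^{-i}$. If $F=\mathbb R$, take $F_i=[-i,i]$.

Cover $F_i$ by finitely many intervals $I$, each assigned the value $\epsilon=1/i$. Take them so short that the dilates $I^*$ have length at most $1/i$ and their union has measure at most $|F_i|+2^{-i}$. List these finite families one after another as $(I_j,\epsilon_j)_{j\ge1}$.

Then $\epsilon_j\to0$ and $|I_j^*|\to0$. Both $\limsup I_j$ and $\limsup I_j^*$ equal $F$ up to null sets. If $F=\mathbb R$, then $\limsup I_j=\mathbb R$.

Put $\mathcal G_{0,n}=X'$. For $j\ge1$ put
$$\mathcal G_{j,n}=\Big\{x:\ \big|\{s\in[-j,j]\setminus I_j^*:\Delta(\omega_n(s,x),\mu)\ge\epsilon_j\}\big|<n^{-2}\Big\}.$$
These sets are open, by Fatou's lemma.

We construct open sets $\Omega_j$ and increasing integers $n_j$ such that
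$$\delta_j:=\mu\Big(\Omega_j\cap\bigcap_{n\ge n_j}\mathcal G_{j,n}\Big)>0.$$
Start with $\Omega_0=X'$ and $n_0=1$. Given $\Omega_j$ and $n_j$, take the measures $\kappa_N$ of Proposition 8.2 for $\epsilon_{j+1}$, $I_{j+1}$ and $J=[-j-1,j+1]$. By part (2) and Markov's inequality,
$$\kappa_N(X'\setminus\mathcal G_{j+1,n})\ll_j n^2e^{-cn^{1/4}}$$
uniformly in $N$. We can therefore choose $n_{j+1}>n_j$, *before choosing $N$*, so that these measures sum to less than $\delta_j/2$ over $n\ge n_{j+1}$.

The set $\Omega'=\Omega_j\cap\bigcap_{n_j\le n<n_{j+1}}\mathcal G_{j,n}$ is open and has $\mu(\Omega')\ge\delta_j$. Choose $N=N_{j+1}>j$ so large that part (1) holds and $\kappa_N(\Omega')>\delta_j/2$.

Let $\Omega''$ be the open subset of $\Omega'$ where the conclusion of part (1) holds. The set $\Omega''\cap\bigcap_{n\ge n_{j+1}}\mathcal G_{j+1,n}$ has positive $\kappa_N$-measure, and hence positive $\mu$-measure. Choose $\Omega_{j+1}$ open, with compact closure in $\Omega''$, meeting this set in positive measure. This completes the induction.

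Take $x\in\bigcap_j\Omega_j$. Then $x\in\mathcal G_{j,n}$ whenever $n_j\le n<n_{j+1}$. We verify the assertions of Theorem 1.3.

*Translates.* For a bounded interval $J$, the measures $\frac1{|J|}\int_J\delta_{a_nu_sx}\,ds$ and $\frac1{|J|}\int_J\omega_n(s,x)\,ds$ differ by $O(M_ne^{-n})$ in total variation. For large $j$ and $n_j\le n<n_{j+1}$, the second is within $\epsilon_j+O(|I_j^*|+n^{-2})$ of $\mu$. So the translates converge along integer times. Convergence along real times follows by applying $a_\tau$ with $0\le\tau\le1$.

*Generic points.* By Borel–Cantelli, $\omega_n(s,x)\to\mu$ for a.e. $s\notin\limsup I_j^*$. By Section 4, $u_sx$ is then generic for a.e. $s\notin F$.

*Nongeneric points.* If $s\in I_j$, the trajectory of $u_sx$ spends at most a fraction $2/\sqrt{N_j}$ of the time interval $[0,N_j/2]$ in $O$. So $u_sx$ is not generic for any $s\in\limsup I_j$.

This proves Theorem 1.3 for $k=0$.

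### 8.4. Affine lattices

Let $k\ge1$, and choose $\tilde x=g\Gamma$ uniformly in the torus fibre over $x$. Suppose that $b_n\in G'$, that $\sum1/T_n<\infty$, and that the segments $\{u_hb_nx:0\le h\le T_n\}$ equidistribute in $X'$. We claim that almost surely the corresponding segments through $b_n\tilde x$ equidistribute in $X$.

For $\mathbf m\ne0$, the set $\pi g\mathcal V_{\mathbf m}$ is a uniformly random translate of a unimodular lattice. The set of $\mathbf p\in\mathbb R^d$ with $\sup_{0\le h\le T_n}\|u_hb_n\mathbf p\|\le R$ has volume $O_R(1/T_n)$. By Borel–Cantelli, almost surely the hypothesis of Lemma 2.3 holds for each $\mathbf m$, each $R$ and all large $n$.

So no limit measure charges any $\operatorname{Sing}(\mathcal V_{\mathbf m})$. Every limit measure is $\{u_h\}$-invariant and projects to $\mu$. Lemma 3.1 now proves the claim.

Apply the claim to the translates of intervals with rational endpoints. By Fubini's theorem, apply it also to the measures $\omega_n(s,x)$ for a.e. $s\notin F$. Nongenericity passes from $X'$ to $X$. Hence almost every $\tilde x$ satisfies Theorem 1.3. ∎

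### 8.5. Proof of Theorem 1.2

Suppose that $d$ is prime or $r\in\{1,d-1\}$, and that $a_t\nu\to\mu_X$. Let $\nu'$ be the normalized restriction of $\nu$ to a connected analytic chart. Since $\nu'\le C\nu$, every limit of $\frac1T\int_0^Ta_t\nu'\,dt$ is an invariant probability measure bounded by $C\mu_X$. By ergodicity it equals $\mu_X$.

The map $A$ is not constant on the chart, since otherwise the projections of $a_t\nu$ to $X'$ would have atoms of fixed mass. Theorem 1.4 now gives genericity almost everywhere.

In all the remaining cases with $(r,d)\ne(2,4)$, Theorem 1.3 applies. Take $x=g\Gamma$ for $F=\mathbb R$. We must move the line $u_sx$ into $U^+\Gamma$.

After multiplying $g$ on the right by a signed permutation matrix in $\Gamma$, its first $r$ rows are $(Q,Q')$ with $Q$ an invertible $r\times r$ matrix. Let $(\mathbf q,\mathbf q')$ be its $d$-th row. For $s$ in a small interval about $0$ we have $u_sg=p(s)u(\varphi(s))$, where
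$$\varphi(s)=(Q+se_1\mathbf q)^{-1}(Q'+se_1\mathbf q')=\varphi(0)+\frac{s}{1+s\,\mathbf qQ^{-1}e_1}\,Q^{-1}e_1\big(\mathbf q'-\mathbf q\varphi(0)\big).$$
Since $g$ is invertible, $\mathbf q'\ne\mathbf q\varphi(0)$. So $\varphi$ parametrizes a line segment.

The upper right $r\times(d-r+k)$ block of $p(s)$ vanishes. Hence $a_tp(s)a_{-t}$ converges uniformly to a continuous function of $s$. It follows that no point $u(\varphi(s))\Gamma$ is generic. Dividing the interval into short pieces and using Theorem 1.3(1) on each, we find that the translates of the length measure on this segment converge to $\mu_X$. ∎

## 9. Application to universal hitting time statistics

In [DMS] and [Z, Section 9], the directions of the flows fill a set of positive measure on the sphere. Theorem 1.4 allows analytic families with any number of parameters.

Let $r=d-1$ and $k\ge1$. Let $\mathbf f=(-A,1)$, $\boldsymbol\theta$ and $\boldsymbol\phi_1,\dots,\boldsymbol\phi_k$ be analytic maps $\mathcal U\to\mathbb R^d$. Fix bounded sets $D_j\subset\mathbb R^{d-1}$ with null boundary.

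Consider the trajectory $\boldsymbol\theta(s)+t\mathbf f(s)$ on $\mathbb T^d$ and the targets $\boldsymbol\phi_j(s)+e^{-l}(D_j\times\{0\})$. Let $\mathcal H(s,l,T)$ be the total number of hits during $0<t\le Te^{(d-1)l}$. For $x=\left(\begin{smallmatrix}g&\xi\\0&1\end{smallmatrix}\right)\Gamma$ put
$$\mathcal H_T(x)=\sum_{j=1}^k\#\Big((g\mathbb Z^d+\xi_j)\cap\big((-D_j)\times(0,T]\big)\Big).$$

**Corollary 9.1.** *Suppose that $\mathbf f$ is not constant, and that either its values span $\mathbb R^d$ or one lattice $u(A(s))\mathbb Z^d$ is Birkhoff generic in $X'$. Suppose also that there are no $\mathbf m\in\mathbb Z^k\setminus\{0\}$ and $\mathbf p\in\mathbb Z^d$ with*
$$\mathbf p+\sum_jm_j\big(\boldsymbol\phi_j(s)-\boldsymbol\theta(s)\big)\in\mathbb R\,\mathbf f(s)\qquad\text{for all }s.$$
*Then for a.e. $s$, all $T>0$ and all $i\in\mathbb N$,*
$$\lim_{l_0\to\infty}\frac1{l_0}\big|\{l\in[0,l_0]:\mathcal H(s,l,T)\ge i\}\big|=\mu_X\{\mathcal H_T\ge i\}.$$

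*Proof.* Let $\xi(s)$ have columns $\boldsymbol\phi_j-\boldsymbol\theta$, and put $x(s)=u(A(s))\left(\begin{smallmatrix}1&\xi(s)\\0&1\end{smallmatrix}\right)\Gamma$, with $u(A(s))\in G'$. Since $u(A)\mathbf f=e_d$, we have $\mathcal H(s,l,T)=\mathcal H_T(a_{dl}x(s))$ for large $l$. The function $\mathcal H_T$ is continuous almost everywhere, so it suffices to show that $x(s)$ is generic for a.e. $s$.

Up to a translation contracted by $a_t$, we have $x(s)=u(\varphi(s))\Gamma$. Here $\varphi$ consists of $A$ followed by the first $d-1$ rows of $u(A)\xi$. We check (C1) and (C2).

Let $\mathbf m\ne0$ and $n\in\mathcal N_{\mathbf m}(1)$. For some $\mathbf p\in\mathbb Z^d$, the first $d-1$ coordinates of $u(A)(\mathbf p+\xi\mathbf m)$ are $O(e^{-n/d})$ on $B$. Since $A$ is not constant, $\mathbf p$ lies in a fixed finite set. For large $n$ these coordinates must vanish identically, which is excluded by hypothesis. So $\mathcal N_{\mathbf m}(1)$ is finite.

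If one lattice is generic, the remaining conditions follow from Theorem 1.4 with $k=0$. Suppose instead that $\mathbf f$ spans $\mathbb R^d$. Then $\sup_B\|\mathbf f\wedge w\|$ is a norm on $\wedge^j\mathbb R^d$ for $0<j<d$. Hence $\sup_B\|g_nW\|\gg e^{n/d}$ for every proper rational $W\ne0$, and $\mathcal N_0(1/2)$ is finite. Finally, if every $\mathbf f(s)$ is an eigenvector of a matrix, the eigenvalue is constant by connectedness, so the matrix is scalar. This gives (C2). ∎
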